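\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Hyperplane inequality via second moments]
{A second moment proof of the $\sqrt n$ hyperplane inequality for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koldobsky extended the hyperplane inequality from volume to general measures,
at the price of a factor $\sqrt n$. He showed that a measure $\mu$ with even
continuous non-negative density on an origin-symmetric convex body
$L\subset\R^n$ satisfies
$$\mu(L)\le\sqrt n\,\frac n{n-1}\,c_n\max_{\xi\in S^{n-1}}
\mu(L\cap\xi^\bot)\,|L|^{1/n},$$
where $c_n=|B_2^n|^{\frac{n-1}n}/|B_2^{n-1}|$. We give a short self-contained
proof with the same constant. It uses neither John's theorem nor intersection
bodies, and it involves no integration over the sphere. The hyperplanes are
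averaged according to the matrix of second moments of $\mu$, and the factor
$\sqrt n$ comes from the trace of the identity matrix.
\end{abstract}
\maketitle

\section{Introduction}

Bourgain's hyperplane problem \cite{Bo,MP} concerns the inequality
\begin{equation}\label{hyper}
|K|^{\frac{n-1}n}\le C\max_{\xi\in S^{n-1}}|K\cap\xi^\bot|
\end{equation}
for origin-symmetric convex bodies $K\subset\R^n$. Here $n\ge2$, we write
$\xi^\bot=\{x:\langle x,\xi\rangle=0\}$, and $|\cdot|$ is Lebesgue measure in
the relevant dimension. Klartag and Lehec \cite{KLe}, using a bound of Guan
\cite{Gu}, proved that $C$ can be taken independent of $n$. The earlier history
is told in \cite{BGVV}.

For Lutwak's class of intersection bodies \cite{L}, the smallest admissible
value of $C$ is
$$c_n=\frac{|B_2^n|^{\frac{n-1}n}}{|B_2^{n-1}|},$$
where $B_2^n$ denotes the Euclidean unit ball; see \cite[p.~374]{G}. Koldobsky
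\cite{K1} found that on this class volume may be replaced by any measure with
even continuous density, the constant becoming $\frac n{n-1}c_n$. In \cite{K2}
he passed to all origin-symmetric convex bodies.

\begin{theorem}[Koldobsky]\label{main}
Suppose that $\mu$ has a continuous non-negative density on an
origin-symmetric convex body $L\subset\R^n$. Then
\begin{equation}\label{sqrtn}
\mu(L)\le\sqrt n\,\frac n{n-1}\,c_n\max_{\xi\in S^{n-1}}
\mu(L\cap\xi^\bot)\,|L|^{1/n},
\end{equation}
where $\mu(L\cap\xi^\bot)$ is the integral of the density over
$L\cap\xi^\bot$ with respect to Lebesgue measure on $\xi^\bot$.
\end{theorem}

The density is assumed even in \cite{K2}; as in \cite{KK,GKZ}, we do not need
this. Klartag and Livshyts \cite{KLi}, refining an example from \cite{KK},
showed that the order $\sqrt n$ cannot be improved.

The original proof combines a stability theorem for intersection bodies with
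John's theorem \cite{J}. It was developed further in \cite{K3}, and the
shortest versions known to us are those of Klartag and Koldobsky
\cite[Section~2]{KK} and of Giannopoulos, Koldobsky and Zvavitch
\cite[Section~2]{GKZ}. These dispense with stability, but to reach
Theorem~\ref{main} they still need John's theorem, the spherical Radon
transform, and the fact that ellipsoids are intersection bodies. Chasapis,
Giannopoulos and Liakopoulos \cite{CGL} take another route, through the
Blaschke--Petkantschin formula and Grinberg's inequality. They cover
non-symmetric bodies, with an unspecified absolute constant.

The purpose of this note is to prove Theorem~\ref{main} directly from Fubini's
theorem and the inequalities of Cauchy--Schwarz and Jensen. The point is to let
the ellipsoid depend on the measure. John's theorem provides an ellipsoid
inside $L$ whose norm is at most $\sqrt n$ at \emph{every} point of $L$. It is
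enough to have this bound in \emph{quadratic mean} with respect to $\mu$, and an
ellipsoid with this weaker property is given by an explicit formula, namely by
the second moments of $\mu$.

The individual ingredients are classical. In the case of volume, inertia
ellipsoids are a standard tool, and their inclusion in the body is a familiar
way to get \eqref{hyper} with $C$ of order $\sqrt n$; see \cite{MP,BGVV}.
Averages of sections of isotropic bodies are studied in \cite{BK}, and moments
of general measures are applied to non-central sections in \cite{BKK}. The plan
of averaging sections with a weight that comes from an ellipsoid is
Koldobsky's \cite{K2}, and Theorem~\ref{fubini} below is a form of the known
duality behind it. Inequality \eqref{layer} is a case of
\cite[Lemma~2.1]{MP}, which serves the same purpose in \cite{GKZ}. Our
contribution is the use of the inertia ellipsoid of $\mu$ in this plan, and the
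elementary arrangement that results. None of the cited results is used in the
proof.

\section{Proof of Theorem \ref{main}}

We begin with notation and two elementary facts. The Euclidean norm is
$|\cdot|_2$, and $\|\cdot\|_L$ is the norm whose unit ball is $L$. Put
$r=(|B_2^n|/|L|)^{1/n}$. Since $\|y\|_L^{-1}=\int_{\|y\|_L}^\infty s^{-2}\,ds$,
\begin{equation}\label{layer}
\begin{aligned}
\int_{B_2^n}\frac{dy}{\|y\|_L}=\int_0^\infty|B_2^n\cap sL|\,\frac{ds}{s^2}
&\le\int_0^r s^n|L|\,\frac{ds}{s^2}+\int_r^\infty|B_2^n|\,\frac{ds}{s^2}\\
&=\frac n{n-1}\,|B_2^n|^{\frac{n-1}n}|L|^{1/n}.
\end{aligned}
\end{equation}

The second fact is that a section is a limit of thin slabs. Let $\nu$ have a
continuous density $f\ge0$ on an origin-symmetric convex body $K$, and set
$f=0$ outside $K$. For $v\ne0$ and $t>0$ write
$$S_\nu(v,t)=\frac1{2t}\,\nu\{x\in K:\ |\langle x,v\rangle|\le t\}.$$
Then, with a constant $C_\nu$ that does not depend on $v$ or $t$,
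\begin{equation}\label{slab}
S_\nu(v,t)\le\frac{C_\nu}{|v|_2},\qquad
\lim_{t\to0}S_\nu(v,t)=\frac{\nu(K\cap v^\bot)}{|v|_2}.
\end{equation}
Indeed, $|v|_2S_\nu(v,t)$ is the mean value over $|s|\le t/|v|_2$ of
$\varphi(s)=\int_{v^\bot}f(z+sv/|v|_2)\,dz$. The function $\varphi$ is bounded,
uniformly in $v$, because $f$ and $K$ are bounded. It is continuous at $0$ by
bounded convergence, because $f$ is continuous off $\partial K$ and
$\partial K\cap v^\bot$ is a null set in $v^\bot$.

Using \eqref{slab} once for $\mu$ and once for the ball, we obtain a formula
for weighted averages of sections.

\begin{theorem}\label{fubini}
Let $L$ and $\mu$ be as in Theorem~\ref{main}. For every invertible symmetric
$n\times n$ matrix $T$,
\begin{equation}\label{average}
|B_2^{n-1}|\int_L\frac{d\mu(x)}{|Tx|_2}
=\int_{B_2^n}\frac{\mu(L\cap(Ty)^\bot)}{|Ty|_2}\,dy.
\end{equation}
\end{theorem}

\begin{proof}
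Let $\lambda$ be Lebesgue measure on $B_2^n$. We have
$\langle Tx,y\rangle=\langle x,Ty\rangle$, so computing the
$(\mu\times\lambda)$-measure of $\{(x,y):|\langle Tx,y\rangle|\le t\}$ in both
orders gives
$$\int_L S_\lambda(Tx,t)\,d\mu(x)=\int_{B_2^n}S_\mu(Ty,t)\,dy.$$
Now let $t\to0$ and apply \eqref{slab} on each side. Dominated convergence is
available, since $\mu$ has bounded density and $1/|Tx|_2$ is integrable on
bounded subsets of $\R^n$ for $n\ge2$.
\end{proof}

It remains to choose $T$.

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove if $\mu(L)=0$, so by homogeneity we may assume that
$\mu(L)=1$. The matrix of second moments
$$A=\int_L xx^\top\,d\mu(x)$$
is positive definite, because $\mu$ has a density. Take $T=A^{-1/2}$. Then
$\int_L|Tx|_2^2\,d\mu(x)=\operatorname{tr}(TAT)=n$, and Jensen's inequality for
the convex function $s\mapsto s^{-1/2}$ yields
\begin{equation}\label{jensen}
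\int_L\frac{d\mu(x)}{|Tx|_2}\ge\frac1{\sqrt n}.
\end{equation}
Given $y\in\R^n$, put $z=A^{-1}y$, so that
$y=\int_L\langle x,z\rangle\,x\,d\mu(x)$. Since $\|x\|_L\le1$ on $L$, the
triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{inside}
\|y\|_L\le\int_L|\langle x,z\rangle|\,d\mu(x)
\le\langle Az,z\rangle^{1/2}=|Ty|_2.
\end{equation}
Denote the maximum in \eqref{sqrtn} by $M$. Applying \eqref{jensen},
\eqref{average}, \eqref{inside} and \eqref{layer}, in this order, we find
$$\frac{|B_2^{n-1}|}{\sqrt n}
\le\int_{B_2^n}\frac{\mu(L\cap(Ty)^\bot)}{|Ty|_2}\,dy
\le M\int_{B_2^n}\frac{dy}{\|y\|_L}
\le M\,\frac n{n-1}\,|B_2^n|^{\frac{n-1}n}|L|^{1/n}.$$
This is \eqref{sqrtn}.
\end{proof}

\end{document}
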